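\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\title{\Large\textbf{Multipartite entanglement from logarithmically many families of Segre quadrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Segre measure of entanglement of an $m$-partite pure state, also known as the multipartite concurrence, has one family of quadrics for each of the $2^{m-1}-1$ bipartitions. We show that $O_\eta(\log m)$ fixed bipartitions reproduce this measure within a factor $1\pm\eta$, simultaneously for all states in all local dimensions. The dependence on $m$ is optimal, and for large $m$ so is the dependence on $\eta$, up to powers of $\log(1/\eta)$. We also find the exact lower bound, in terms of the distance to the Segre variety, for a measure with only $\lceil\log_2m\rceil$ bipartitions. Three-partite and four-partite states are treated as examples.
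\end{abstract}

\section{Introduction}

Pure product states form the Segre variety, and the concurrence \cite{Wootters} of two qubits is, up to a factor, the modulus of the quadric that defines it \cite{Brody,HB}. Heydari \cite{Heydari} extended this to a measure $\F$ for $m$ parties by adding the squared moduli of the quadrics obtained from all exchanges of indices. Up to normalization, $\F$ is the multipartite concurrence of \cite{CMB,MKB}. Its square is the concentratable entanglement of \cite{BGCC} and the rejection probability of the product test of Harrow and Montanaro \cite{HM}. After the work in \cite{HM,SW}, Beckey, Jeronimo and Wu \cite{BJW} found the exact minimum of $\F$ at a given distance from the Segre variety.

The measure $\F$ uses exponentially many bipartitions, or cuts. For one given state, it can be estimated by sampling cuts at random. A smaller \emph{measure}, however, must use the same cuts for every state, including states chosen with knowledge of those cuts. The small-bias sets of \cite{NN} give such a measure with a number of cuts linear in $m$. We explain below why no operator inequality on two copies of the state can do better.

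In this paper we reduce the number of cuts to $O(\log m)$, with arbitrarily small relative error, and show that this order is optimal (Theorems \ref{main} and \ref{compare}). The proof uses three copies of an extremal state. We then extend the exact bound of \cite{BJW} to a class of weighted measures, which includes measures with the fewest possible cuts (Theorem \ref{exact}).

We first fix the notation. Let $m\ge2$ and $[m]=\{1,\dots,m\}$. A pure state is a unit vector
\[
\ket\psi=\sum_{k_1,\dots,k_m}\alpha_{k_1,\dots,k_m}\ket{k_1,\dots,k_m}
\in\mathcal H=\mathcal H_1\otimes\cdots\otimes\mathcal H_m ,
\]
where the dimensions $N_j=\dim\mathcal H_j\ge2$ are finite but otherwise arbitrary. For $S\subseteq[m]$, the reduced state on $S$ is $\rho_S$ and its purity is $\pi_S=\tr\rho_S^2$. Thus $\pi_\emptyset=1$ and $\pi_S=\pi_{[m]\setminus S}$. We write $\omega(\psi)$ for the largest squared overlap of $\psi$ with a product state. Finally, $\chi_T(S)=(-1)^{|S\cap T|}$, and a probability distribution $\mu$ on the subsets of $[m]$ has Fourier coefficients $\hat\mu(T)=\E_{S\sim\mu}\chi_T(S)$.

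\section{The Segre variety and a sparse entanglement measure}

We begin by recalling the quadrics and the measure built from them. For multi-indices $k,l$ and a set $S$, let $k',l'$ be obtained by exchanging $k_j$ and $l_j$ for all $j\in S$. The polynomials
\[
\mathcal P^S_{k,l}=\alpha_k\alpha_l-\alpha_{k'}\alpha_{l'}
\]
are the two-by-two minors of the coefficient matrix of $\psi$ across the cut $S$. Their common zero set, over all $S$, is the Segre variety. Let $W_j$ swap the two copies of $\mathcal H_j$ in $\mathcal H\otimes\mathcal H$, and put $W_S=\prod_{j\in S}W_j$. Then
\[
\sum_{k,l}|\mathcal P^S_{k,l}|^2=\|(1-W_S)\psi^{\otimes2}\|^2=2(1-\pi_S).
\]
To a distribution $\mu$ we associate
\begin{equation}
\F_\mu(\psi)=\Big(\frac12\,\E_{S\sim\mu}\sum_{k,l}|\mathcal P^S_{k,l}|^2\Big)^{1/2}
=\big(1-\E_{S\sim\mu}\pi_S\big)^{1/2}.
\end{equation}
The uniform distribution gives the measure $\F$ of \cite{Heydari}, with each exchange counted once and normalization constant $2^{-m-1}$. Every $\F_\mu$, extended to mixed states by the convex roof, is an entanglement monotone \cite{DBKM}.

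Let $n(m,\eta)$ be the smallest size of the support of a distribution $\mu$ such that
\begin{equation}\label{approx}
(1-\eta)\F(\psi)^2\le\F_\mu(\psi)^2\le(1+\eta)\F(\psi)^2
\end{equation}
for all $m$-partite pure states in all local dimensions.

\begin{theorem}\label{main}
There are absolute constants $C_0,c_0>0$ such that, for $m\ge2$ and $0<\eta<1/4$,
\[
n(m,\eta)\le C_0\Big(\frac{\log^4(1/\eta)}{\eta^2}\,\log m+\frac{\log^6(1/\eta)}{\eta^4}\Big).
\]
The bound is attained with probability at least $1/2$ by independent, uniformly random cuts with equal weights. If also $\eta\ge1/(2\sqrt m)$, then
\[
n(m,\eta)\ge \frac{c_0\log m}{\eta^2\log(1/\eta)} .
\]
\end{theorem}

To see where the difficulty lies, consider the orthogonal projectors
\[
\Pi_T=\prod_{j\in T}\frac{1-W_j}2\prod_{j\notin T}\frac{1+W_j}2
\]
and the probabilities $p_T=\|\Pi_T\psi^{\otimes2}\|^2$, which vanish for odd $|T|$. We have $W_S=\sum_T\chi_T(S)\Pi_T$, and therefore $\F^2=1-p_\emptyset$. Put
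\begin{equation}\label{D}
D=\E_{S\sim\mu}W_S-\Pi_\emptyset=\sum_{T\ne\emptyset}\hat\mu(T)\Pi_T,
\qquad
\Delta(\psi)=\bra{\psi^{\otimes2}}D\ket{\psi^{\otimes2}}=\F^2-\F_\mu^2 .
\end{equation}
If $|\hat\mu(T)|\le\eta$ for every $T\ne\emptyset$, then (\ref{approx}) is immediate, and $O(m/\eta^2)$ random cuts have this property. With at most $m-2$ cuts, however, linear algebra modulo $2$ gives a nonempty even set $T$ that meets every chosen cut evenly. Then $D=1$ on the range of $\Pi_T$, which lies in the symmetric square of $\mathcal H$. So for large $m$ the quadrics in Theorem \ref{main} do not even span the space of quadrics vanishing on the Segre variety. The proof has to use the fact that $\psi^{\otimes2}$ is a tensor square.

It turns out that only low-order Fourier coefficients matter. We call $\mu$ \emph{$(K,L)$-balanced} if
\begin{equation}\label{balanced}
\sum_{T\in\mathcal T}\hat\mu(T)^2\le\frac1L
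\end{equation}
for every collection $\mathcal T$ of at most $L$ nonempty sets whose union has at most $K$ elements.

\begin{theorem}\label{compare}
Let $0<\tau<1$, and let $L\ge16$ and $K\ge16\tau^{-1}\ln L$ be integers. If $\mu$ is $(K,L)$-balanced, then every pure state satisfies
\[
|\F_\mu(\psi)^2-\F(\psi)^2|\le16\,\tau^{-1}L^{-1/2+\tau/4}\,\F(\psi)^2 .
\]
\end{theorem}

We prove this in the next section.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\tau=1/\ln L$ and $K=\lceil16\ln^2L\rceil$. The relative error in Theorem \ref{compare} is then at most $21L^{-1/2}\ln L$, which is at most $\eta$ for some $L=O(\eta^{-2}\log^2(1/\eta))$. Let $\mu$ be the empirical distribution of
\[
n=\lceil10KL(\ln m+L)\rceil
\]
independent uniform subsets. This number has the stated order, and we show that $\mu$ is $(K,L)$-balanced with probability at least $1/2$.

Fix $\mathcal T$ as in (\ref{balanced}) and a unit vector $x\in\mathbb R^{\mathcal T}$. For uniform $S$, the variable $\sum_Tx_T\chi_T(S)$ has mean $0$, variance $1$ and modulus at most $\sqrt L$. Bernstein's inequality gives
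\[
\Pr\Big[\sum_{T\in\mathcal T}x_T\hat\mu(T)>\frac1{2\sqrt L}\Big]
\le\exp\Big(-\frac{n/(4L)}{2+1/3}\Big)\le e^{-n/(10L)} .
\]
The unit sphere has a $1/2$-net with at most $5^L$ points, and the norm of a vector is at most twice its largest inner product with a point of the net. There are at most $m^K2^{KL}$ collections $\mathcal T$. Hence (\ref{balanced}) fails with probability at most $m^K2^{KL}5^Le^{-n/(10L)}\le1/2$.

For the lower bound, let parties $i$ and $j$ share a Bell pair and let the others be in a product state. Then $\F^2=1/4$ and $\F_\mu^2=(1-\hat\mu(\{i,j\}))/4$. So (\ref{approx}) implies that the $m\times m$ matrix with entries $\E_{\mu}[\chi_{\{i\}}\chi_{\{j\}}]$ has unit diagonal and off-diagonal entries of modulus at most $\eta$. Its rank is at most the size of the support of $\mu$. Alon \cite{Alon} proved that, for $1/(2\sqrt m)\le\eta<1/4$, every real matrix with such entries has rank at least $c_0\log m/(\eta^2\log(1/\eta))$.
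\end{proof}

We note three consequences. First, (\ref{approx}) passes to convex roofs, so the same cuts serve for all mixed states. Second, (\ref{balanced}) holds whenever $|\hat\mu(T)|\le1/L$ for $0<|T|\le K$. Naor and Naor \cite{NN} construct such distributions with support of size $(KL\log m)^{O(1)}$, so there are explicit measures with $(\eta^{-1}\log m)^{O(1)}$ cuts. Third, taking $\tau=1/2$ and $L=\lfloor e^{K/32}\rfloor$ shows that, for large $K$, every $K$-wise independent uniform choice of the cut gives a relative error exponentially small in $K$, whatever the value of $m$.

\section{Three copies and the comparison of the two measures}

In this section we prove Theorem \ref{compare}. The idea is to look at a state for which the comparison is worst. We find a direction in which the derivative of $\Delta$ can be bounded by using three copies, and stationarity in that direction then bounds $\Delta$ itself. Throughout,
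\[
\delta=L^{-1/2}\le\tfrac14,\qquad \xi=\tau^{-1}\delta^{1-\tau/2}\ge\delta ,
\]
and the claim is $|\Delta|\le16\xi\F^2$.

Let $R$ be a random set containing each party independently with probability $\tau/2$. Define
\begin{gather*}
h=\E\,W_R=\prod_j\Big(1-\tau\,\frac{1-W_j}2\Big),\qquad
A=\E\,(\rho_R\otimes1),\\
\beta=\bra{\psi^{\otimes2}}h\ket{\psi^{\otimes2}}=\E\,\pi_R=\sum_Tp_T(1-\tau)^{|T|}.
\end{gather*}
Then $0<h\le1$ and $p_\emptyset\le\beta\le1$, and $\beta=1$ holds exactly for product states. The operator $A$ on $\mathcal H$ is the expectation of $h$ with the second copy in the state $\psi$, so $\bra\psi A\ket\psi=\beta$.

We have $0\le A\le\E\sqrt{\pi_R}\le\sqrt\beta$, and hence $\|A\psi\|^2\le\beta^{3/2}$. It follows that $y=\beta-\|A\psi\|^2$ and $V=\|A\psi\|^2-\beta^2$ satisfy
\begin{equation}\label{yV}
y\ge\beta(1-\sqrt\beta)\ge\tfrac12\beta(1-\beta),\qquad 0\le V\le\sqrt\beta\,y .
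\end{equation}

\begin{lemma}\label{three}
Let $I=\bra{A\psi\otimes\psi}D\ket{\psi\otimes\psi}$. If $\beta\ge\delta^2$, then $|I|\le6\xi\beta(1-\beta)$.
\end{lemma}

\begin{proof}
Put $\Psi=\psi^{\otimes3}$, and let superscripts indicate the copies on which an operator acts. Write $H=h^{13}$, so that $I=\bra\Psi HD^{12}\ket\Psi$. We also need
\begin{equation}\label{Hbar}
\bar H=\sum_T\Pi_T^{12}H\,\Pi_T^{12}
=2^{-m}\sum_SW_S^{12}HW_S^{12}
=\prod_j\Big(1-\frac\tau2+\frac\tau4W_j^{13}+\frac\tau4W_j^{23}\Big).
\end{equation}

Let $s_j$ project onto the symmetric subspace of $\mathcal H_j^{\otimes3}$, and put
\[
Z_U=\prod_{j\in U}(1-s_j)\prod_{j\notin U}s_j .
\]
These orthogonal projectors sum to $1$ and commute with all local permutations of the copies. Set $\Psi_U=Z_U\Psi$ and
\[
z_U=\|\Psi_U\|^2,\qquad b_U=\bra{\Psi_U}H\ket{\Psi_U},\qquad
\bar b_U=\bra{\Psi_U}\bar H\ket{\Psi_U}.
\]
Since $\Pi^{12}_T\Psi_U=0$ unless $T\subseteq U$, we have $I=\sum_{U\neq\emptyset}I_U$, where
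\[
I_U=\bra{\Psi_U}HD^{12}\ket{\Psi_U}=\sum_{\emptyset\ne T\subseteq U}\hat\mu(T)g_T,
\qquad g_T=\bra{\Psi_U}H\,\Pi_T^{12}\ket{\Psi_U}.
\]

\emph{Sets with $|U|\le K$.}
Among the nonempty subsets of $U$, call the $L$ with the largest $|\hat\mu(T)|$ heavy, or all of them if there are fewer than $L$. By (\ref{balanced}),
\begin{equation}\label{heavy}
\sum_{T\text{ heavy}}\hat\mu(T)^2\le\delta^2,\qquad
|\hat\mu(T)|\le\delta^2\ \text{ for the other nonempty }T\subseteq U .
\end{equation}
The Cauchy--Schwarz inequality gives
\[
\sum_T|g_T|\le\|H\Psi_U\|\,\|\Psi_U\|\le\sqrt{b_Uz_U},\qquad
|g_T|^2\le b_U\bra{\Psi_U}\Pi_T^{12}H\,\Pi_T^{12}\ket{\Psi_U}.
\]
The second bound implies $\sum_T|g_T|^2\le b_U\bar b_U$. Treating the heavy sets and the others separately, we obtain
\begin{equation}\label{low}
|I_U|\le\delta\sqrt{b_U\bar b_U}+\delta^2\sqrt{b_Uz_U}.
\end{equation}

\emph{Sets with $|U|>K$.}
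Let $H_j=1-\tau/2+(\tau/2)W_j^{13}$ and $M_j=H_j^{1/2}W_j^{12}H_j^{1/2}$. The range of $1-s_j$ is a sum of sign representations and two-dimensional irreducible representations of the symmetric group $S_3$. On a sign representation, $M_j=-(1-\tau)$. On a two-dimensional one, $M_j$ has trace $-\tau/2$ and determinant $-(1-\tau)$. Its norm there is the positive root of $x^2-\tau x/2-(1-\tau)$, and this polynomial equals $3\tau^2/16>0$ at $x=1-\tau/4$. Hence
\[
\|M_j(1-s_j)\|\le1-\tau/4 .
\]

Let $S,S'$ be independent with law $\mu$. By (\ref{D}), $D^2\le(\E\,W_S)^2=\E\,W_{S\triangle S'}$. Choose $U_0\subset U$ with $|U_0|=K$. Bounding the tensor factors one at a time gives
\begin{align*}
\|D^{12}H^{1/2}Z_U\|^2
&\le\E\,\|H^{1/2}W^{12}_{S\triangle S'}H^{1/2}Z_U\|
\le\E\,(1-\tau/4)^{|U_0\cap(S\triangle S')|}\\
&=\sum_{T\subseteq U_0}(\tau/8)^{|T|}(1-\tau/8)^{K-|T|}\,\hat\mu(T)^2 .
\end{align*}
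The weights in the last sum add up to $1$, and each is at most $e^{-\tau K/8}\le\delta^4$. By (\ref{heavy}) for $U_0$, the empty set, the heavy sets and the remaining sets each contribute at most $\delta^4$. Therefore
\begin{equation}\label{high}
|I_U|=|\langle D^{12}H^{1/2}Z_U\,H^{1/2}\Psi_U|\Psi_U\rangle|
\le2\delta^2\sqrt{b_Uz_U}.
\end{equation}

\emph{Summation.}
Let $z,b,\bar b$ be the sums of $z_U,b_U,\bar b_U$ over $U\ne\emptyset$, and let $\bar\beta=\bra\Psi\bar H\ket\Psi$. From (\ref{low}), (\ref{high}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{sum}
|I|\le\delta\sqrt{b\bar b}+2\delta^2\sqrt{bz},\qquad
b\le\min(\beta,z),\quad\bar b\le\min(\bar\beta,z),\quad z\le1 .
\end{equation}
We claim that
\begin{equation}\label{two}
z\le\frac{2(1-\beta)}\tau,\qquad\bar\beta\le\beta^{1-\tau/2}.
\end{equation}

For the first inequality, take $j\in U$. The sum of the three transpositions is $-3$ on a sign representation and $0$ on a two-dimensional one. The vector $\Psi_U$ is invariant under permutations of the three whole copies, so $\bra{\Psi_U}W_j^{13}\ket{\Psi_U}\le0$. Since $H\le H_j$, we get $z_U-b_U\ge\tau z_U/2$. Summing over $U$ gives $1-\beta\ge\tau z/2$.

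For the second, put each party independently into $R_1$ with probability $\tau/4$, into $R_2$ with probability $\tau/4$, and into neither otherwise. By (\ref{Hbar}),
\[
\bar\beta=\E\tr\big[\rho_{R_1\cup R_2}(\rho_{R_1}\otimes\rho_{R_2})\big]
\le\E\sqrt{\pi_{R_1\cup R_2}\pi_{R_1}\pi_{R_2}}
\le\sqrt{\beta\;\E[\pi_{R_1}\pi_{R_2}]} .
\]
Now expand $\pi_S=\sum_Tp_T\chi_T(S)$, and use $1-\tau\le(1-\tau/2)^2\le e^{-\tau}\le(1-\tau)^{1-\tau}$ together with Jensen's inequality:
\begin{align*}
\E[\pi_{R_1}\pi_{R_2}]
&=\sum_{T,T'}p_Tp_{T'}(1-\tau/2)^{|T\triangle T'|}(1-\tau)^{|T\cap T'|}\\
&\le\Big(\sum_Tp_T(1-\tau/2)^{|T|}\Big)^2
\le\sum_Tp_T(1-\tau)^{(1-\tau)|T|}\le\beta^{1-\tau}.
\end{align*}
This proves (\ref{two}).

If $\delta^2\le\beta\le1/2$, then (\ref{sum}) and (\ref{two}) give
\[
|I|\le\delta\beta^{1-\tau/4}+2\delta^2\sqrt\beta\le3\delta^{1-\tau/2}\beta\le6\xi\beta(1-\beta).
\]
If $\beta\ge1/2$, they give $|I|\le\frac32\delta z\le3\delta(1-\beta)/\tau\le6\xi\beta(1-\beta)$.
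\end{proof}

States with very small $\beta$ are not covered by Lemma \ref{three}. We handle them by local measurements, using the standard convexity argument for entanglement monotones \cite{Vidal}. Write $\Phi=\E_\mu\pi_S=\Delta+p_\emptyset$.

\begin{lemma}\label{raise}
If $\beta(\psi)\le c<1$, there is a pure state $\varphi\in\mathcal H$ with $\beta(\varphi)=c$ and $\Phi(\varphi)\ge\Phi(\psi)$.
\end{lemma}

\begin{proof}
Among the maximizers of $\Phi$ on the compact set $\{\beta\le c\}$, choose $\varphi$ with the largest $\beta$. Suppose that $\beta(\varphi)<c$. Since $\varphi$ is not a product state, the reduced state of some party $j$ has an eigenvector $e$ with eigenvalue $\lambda\in(0,1)$. Let this party apply the measurement with Kraus operators $((1\pm t\ket e\bra e)/2)^{1/2}$, and call the outcomes $\varphi_\pm$.

For each cut, the reduced state of $\varphi$ on the side without $j$ is the probability-weighted average of those of $\varphi_\pm$. By convexity, no purity decreases on average. For the cut $\{j\}$ the increase is strict, because the Schmidt weight of $e$ takes the two distinct values $\lambda(1\pm t)/(1\pm t\lambda)$. Thus on average $\Phi$ does not decrease and $\beta$ strictly increases.

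For small $t>0$ both outcomes lie in $\{\beta\le c\}$. Both must then maximize $\Phi$, and one of them has a larger $\beta$ than $\varphi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Put $c=2\delta^2$ and fix a sign $\sigma=\pm1$. On the unit sphere of $\mathcal H$ consider the continuous function
\[
J=\sigma\Delta-15\xi(1-\beta)-2\max(c-\beta,0).
\]
It is enough to show that $J\le0$, because then
\[
\sigma\Delta\le(15\xi+4\delta^2)(1-\beta)\le16\xi(1-p_\emptyset)=16\xi\F^2 .
\]
Suppose instead that $J$ has a positive maximum at $\psi$. Since $J=0$ on product states, $\beta(\psi)<1$.

We first show that $\beta(\psi)>\delta^2$. Otherwise the last term of $J(\psi)$ is at most $-c$. If $\sigma=-1$, then $\sigma\Delta\le p_\emptyset\le\delta^2$, so $J(\psi)<0$. If $\sigma=1$, take $\varphi$ from Lemma \ref{raise}. Then $\Delta(\varphi)\ge\Phi(\psi)-c\ge\Delta(\psi)-c$. At $\varphi$ the last term of $J$ vanishes and the middle term is strictly larger, so $J(\varphi)>J(\psi)$. Both cases are impossible.

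Now let $\psi_t$ be the normalization of $\psi-t(A-\beta)\psi$. The vector $(A-\beta)\psi$ is orthogonal to $\psi$, and $h$ and $D$ commute with the exchange of the two copies. Hence, at $t=0$,
\[
\frac{d\beta}{dt}=-4V,\qquad\frac{d\Delta}{dt}=-4(\operatorname{Re}I-\beta\Delta).
\]
The right derivative of $J(\psi_t)$ at $0$ is not positive. Therefore
\[
\beta\sigma\Delta\le\sigma\operatorname{Re}I+15\xi V+2V\,\mathbf 1_{\{\beta\le c\}} .
\]
Since $J(\psi)>0$, we have $\sigma\Delta>15\xi(1-\beta)$. Using $\beta(1-\beta)-V=y$, then (\ref{yV}) and Lemma \ref{three}, we find
\[
15\xi y<|I|+2\sqrt c\,y\le12\xi y+2\sqrt2\,\delta y\le15\xi y .
\]
This contradiction proves the theorem.
\end{proof}

\section{The fewest cuts and the distance to the Segre variety}

A family of cuts can detect every entangled state only if it separates every pair of parties. It must therefore have at least $\lceil\log_2m\rceil$ members. In this section we show that this many cuts already satisfy an exact bound, independent of $m$ and of the dimensions. Following \cite{BJW}, put
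\[
s(\omega)=\lfloor1/\omega\rfloor\,\omega^2+\big(1-\lfloor1/\omega\rfloor\,\omega\big)^2 .
\]
As shown there, $s(\omega)$ is the maximum of $\sum_xq_x^2$ over probability vectors with all entries at most $\omega$.

We say that a collection $\mathcal C$ of sets \emph{isolates} $j$ if, for every $k\ne j$, some member of $\mathcal C$ contains exactly one of $j$ and $k$.

\begin{theorem}\label{exact}
Let $w_S\ge0$ and $\nu\ge0$. Suppose that for every party $j$ there are collections $\mathcal C_i$ isolating $j$ and numbers $x_i\ge0$ such that $\sum_ix_i=\nu$ and $\sum_{i:\,S\in\mathcal C_i}x_i\le w_S$ for all $S$. Then every pure state satisfies
\begin{equation}\label{weighted}
\sum_Sw_S(1-\pi_S)\ge\nu\big(1-s(\omega(\psi))\big).
\end{equation}
In particular, let $S_i$ be the set of parties $j$ for which the $i$th binary digit of $j-1$ is $1$. Then, for every $\omega\in(0,1]$,
\begin{equation}\label{binary}
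\min_{\omega(\psi)=\omega}\ \sum_{i=1}^{\lceil\log_2m\rceil}(1-\pi_{S_i})=1-s(\omega),
\end{equation}
where the minimum includes all local dimensions.
\end{theorem}

For $w_S=2^{-m}$, the pairs $\{S,S\triangle\{j\}\}$ give $\nu=1/2$. In this special case (\ref{weighted}) is the theorem of \cite{BJW}, namely $\F^2\ge(1-s(\omega))/2$.

We follow the induction on Schmidt decompositions used in \cite{SW,BJW}. The additional ingredient is an inequality for overlapping sets. For pure states $u,v$ with reduced states $u_S,v_S$, put $d_{u,v}(S)=1-\tr(u_Sv_S)\ge0$.

\begin{lemma}\label{union}
For all sets $S$ and $S'$, we have $d_{u,v}(S\cup S')\le d_{u,v}(S)+d_{u,v}(S')$.
\end{lemma}

\begin{proof}
Both sides are affine in each of the two reduced states on $S\cup S'$. We may therefore assume that $u$ and $v$ are pure states on $S\cup S'$. Let $B=S\setminus S'$, $C=S'\setminus S$ and $X=\tr_{S\cap S'}\ket u\bra v$. Then
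\[
\tr(u_Sv_S)=\|\tr_BX\|_2^2,\qquad\tr(u_{S'}v_{S'})=\|\tr_CX\|_2^2,\qquad\|X\|_1\le1 .
\]
So it suffices to know that
\begin{equation}\label{nuclear}
\|\tr_BX\|_2^2+\|\tr_CX\|_2^2\le\|X\|_1^2+|\tr X|^2 .
\end{equation}
We do not claim (\ref{nuclear}) as new; see Wu and Zou \cite{WZ} for the quadratic partial-trace inequality with the trace norm. For completeness we prove it, using a balanced rank-one decomposition in the spirit of \cite{FHPV}.

For $X=\ket f\bra g$, inequality (\ref{nuclear}) says that $(1-W_B)(1-W_C)$ has nonnegative expectation in $f\otimes g$, which is true. For general $X\ne0$, write $X=O|X|$ with $O$ unitary, and let $\gamma=\tr X/\|X\|_1$. The matrix $|X|^{1/2}(O-\gamma)|X|^{1/2}$ is traceless, so it has zero diagonal in some orthonormal basis $(e_k)$ \cite[Section 2.2]{HJ}. With $g_k=|X|^{1/2}e_k$ we get
\[
X=\sum_k\ket{Og_k}\bra{g_k},\qquad\sum_k\|g_k\|^2=\|X\|_1,\qquad
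\langle g_k|Og_k\rangle=\gamma\|g_k\|^2 .
\]
The square root of the left side of (\ref{nuclear}) is a seminorm in $X$. By the rank-one case it is at most $\sum_k\|g_k\|^2\sqrt{1+|\gamma|^2}$, which proves (\ref{nuclear}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
For a pure state $\psi$ of the parties $j,\dots,m$, let $G(\psi)$ be the left side of (\ref{weighted}), with all sets restricted to these parties. We prove by downward induction on $j$ that $G(\psi)\ge\nu(1-\sum_xq_x^2)$ for some probability vector $q$ whose entries are squared overlaps of $\psi$ with product states. For $j=1$ this implies (\ref{weighted}). For $j=m$ it holds with $q=(1)$.

For $j<m$, take the Schmidt decomposition $\psi=\sum_a\sqrt{\lambda_a}\,e_a\otimes u_a$ between party $j$ and the rest. Let $\tilde S$ be the side of the restricted cut $S$ that does not contain $j$. Then
\[
1-\pi_S(\psi)=\sum_a\lambda_a^2\big(1-\pi_S(u_a)\big)
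+\sum_{a\ne b}\lambda_a\lambda_b\,d_{u_a,u_b}(\tilde S).
\]
If $\mathcal C$ isolates $j$, the sets $\tilde S$ with $S\in\mathcal C$ cover $\{j+1,\dots,m\}$. For $a\neq b$ we have $u_a\perp u_b$, so Lemma \ref{union} gives $\sum_{S\in\mathcal C}d_{u_a,u_b}(\tilde S)\ge1$. By the hypothesis, $\sum_Sw_Sd_{u_a,u_b}(\tilde S)\ge\nu$.

Let $(q_{a,x})_x$ be the vector given by the induction hypothesis for $u_a$. Then
\[
G(\psi)\ge\nu\sum_a\lambda_a^2\Big(1-\sum_xq_{a,x}^2\Big)+\nu\Big(1-\sum_a\lambda_a^2\Big)
=\nu\Big(1-\sum_{a,x}(\lambda_aq_{a,x})^2\Big).
\]
The numbers $\lambda_aq_{a,x}$ sum to $1$, and each is the squared overlap of $\psi$ with a product state whose first factor is $e_a$. This completes the induction.

The binary family isolates every party, so it satisfies (\ref{weighted}) with unit weights and $\nu=1$. Exactly one of its members separates parties $1$ and $2$. Give these two parties a state with Schmidt weights $(\omega,\dots,\omega,1-\lfloor1/\omega\rfloor\omega)$, and give the others a product state. This attains equality in (\ref{binary}).
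\end{proof}

\section{Examples: three and four parties}

We now write out the smallest cases, with the abbreviation $f_S=1-\pi_S$.

For three parties, $\F^2=(f_1+f_2+f_3)/4$. The only nonempty even sets are pairs. By (\ref{D}) and the example of a Bell pair, the smallest $\eta$ for which a given $\mu$ satisfies (\ref{approx}) is exactly $\max_{i<j}|\hat\mu(\{i,j\})|$. Theorem \ref{exact} shows that two of the three families of quadrics already control the distance to the Segre variety:
\[
f_1+f_2\ge1-s(\omega).
\]

For four parties there are seven families, and
\[
\F^2=\tfrac18\big(f_1+f_2+f_3+f_4+f_{12}+f_{13}+f_{14}\big).
\]
The cuts $\{1,2\}$ and $\{1,3\}$ separate all pairs. Theorem \ref{exact} therefore gives the sharp inequality
\begin{align*}
f_{12}+f_{13}=\frac12\sum_{k,l}\Big(
&|\alpha_{k_1k_2k_3k_4}\alpha_{l_1l_2l_3l_4}-\alpha_{l_1l_2k_3k_4}\alpha_{k_1k_2l_3l_4}|^2\\
{}+{}&|\alpha_{k_1k_2k_3k_4}\alpha_{l_1l_2l_3l_4}-\alpha_{l_1k_2l_3k_4}\alpha_{k_1l_2k_3l_4}|^2\Big)
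\ge1-s(\omega).
\end{align*}
Both cuts meet $T=\{1,2,3,4\}$ evenly, so $p_T$ contributes to $\F^2$ but not to $f_{12}+f_{13}$. Nevertheless,
\[
\tfrac14(f_{12}+f_{13})\le\F^2\le\tfrac34(f_{12}+f_{13}).
\]
The left inequality holds because $f_S\le2(1-p_\emptyset)$ for every $S$. For the right one, the complement of each party is the union of one side of each of the two cuts. Lemma \ref{union} with $u=v=\psi$ then gives $f_j\le f_{12}+f_{13}$. Moreover, $(1-W_{\{1,2\}})(1-W_{\{1,3\}})\ge0$ gives $f_{14}\le f_{12}+f_{13}$.

Both constants are best possible. The first is attained when only parties $1$ and $4$ are entangled. The second is approached by maximally entangled pairs of growing dimension on $\{1,2\}$ and on $\{3,4\}$.

\section{Conclusion}

We have shown that the exponentially many families of quadrics in the Segre measure can be replaced by $\Theta(\log m)$ fixed families, at any fixed small relative accuracy. The resulting measure is an entanglement monotone and approximates the full measure on every pure or mixed state, in any local dimensions. When $\log m\ge\eta^{-2}$, the number of cuts needed for accuracy $\eta$ is $\eta^{-2}\log m$ up to powers of $\log(1/\eta)$. With the minimum number $\lceil\log_2m\rceil$ of cuts, we obtained the exact lower bound in terms of the distance to the Segre variety. We have not determined the logarithmic factors in $\eta$, or whether the additive term in Theorem \ref{main} can be removed.

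\begin{thebibliography}{99}
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{Brody} D. C. Brody and L. P. Hughston, J. Geom. Phys. \textbf{38}, 19 (2001).
\bibitem{HB} H. Heydari and G. Bj\"ork, \emph{Complex multi-projective variety and entanglement}, arXiv:quant-ph/0412051.
\bibitem{Heydari} H. Heydari, \emph{General pure multipartite entangled states and the Segre variety}, arXiv:quant-ph/0603127.
\bibitem{CMB} A. R. R. Carvalho, F. Mintert and A. Buchleitner, Phys. Rev. Lett. \textbf{93}, 230501 (2004).
\bibitem{MKB} F. Mintert, M. Ku\'s and A. Buchleitner, Phys. Rev. Lett. \textbf{95}, 260502 (2005).
\bibitem{BGCC} J. L. Beckey, N. Gigena, P. J. Coles and M. Cerezo, Phys. Rev. Lett. \textbf{127}, 140501 (2021).
\bibitem{HM} A. W. Harrow and A. Montanaro, \emph{Testing product states, quantum Merlin-Arthur games and tensor optimisation}, arXiv:1001.0017.
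\bibitem{SW} M. Soleimanifar and J. Wright, \emph{Testing matrix product states}, arXiv:2201.01824.
\bibitem{BJW} J. Beckey, F. G. Jeronimo and P. Wu, \emph{An optimal analysis of the product test}, arXiv:2607.21477.
\bibitem{NN} J. Naor and M. Naor, \emph{Small-bias probability spaces: efficient constructions and applications}, SIAM J. Comput. \textbf{22}, 838 (1993).
\bibitem{DBKM} R. Demkowicz-Dobrza\'nski, A. Buchleitner, M. Ku\'s and F. Mintert, \emph{Evaluable multipartite entanglement measures: are multipartite concurrences entanglement monotones?}, arXiv:quant-ph/0607084.
\bibitem{Alon} N. Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. \textbf{18}, 3 (2009).
\bibitem{Vidal} G. Vidal, J. Mod. Opt. \textbf{47}, 355 (2000).
\bibitem{WZ} T. Wu and Q. Zou, \emph{Sharp Pl\"ucker geometry for three-copy Werner distillation}, arXiv:2608.02647.
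\bibitem{FHPV} T. C. Fraser, F. Huber, B. Pozsgay and I. Vona, \emph{On the two-copy distillability of Werner states and a new partial trace inequality}, arXiv:2607.24309.
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press (2013).
\end{thebibliography}

\end{document}
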